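# Block-transitive Steiner systems and the Cameron–Praeger conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the only non-trivial block-transitive Steiner $t$-designs with $t\ge4$ are the four Witt designs. We also prove two results on the Cameron–Praeger conjecture for arbitrary index $\lambda$. A non-trivial block-transitive $6$-$(v,k,\lambda)$ design has $v=O(\lambda^8)$, and such designs can exist for only $O(N^{0.99})$ values of $v\le N$.

## 1. Introduction

A $t$-$(v,k,\lambda)$ design is a set of $k$-subsets (blocks) of a $v$-set $X$ such that every $t$-subset lies in exactly $\lambda$ blocks. It is *non-trivial* if some $k$-subset is not a block. This implies $t<k<v-t$. A design with $\lambda=1$ is a *Steiner system* $S(t,k,v)$.

Cameron and Praeger [2] proved that a non-trivial block-transitive design has $t\le7$, and conjectured that $t\le5$. The best previous results known to me are as follows.

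* **Steiner systems, $t\ge6$.** Huber excluded $t=7$ in [9], and $t=6$ in [7] apart from two families of groups. Wang, Huang and Liu [13] recently removed these exceptions.
* **Steiner systems, $t=4,5$.** Huber classified the *flag-transitive* systems [5, 6]. Under block-transitivity he excluded affine groups, except subgroups of $A\Gamma L(1,q)$ when $t=4$ [8]. That case and the almost simple case were open.
* **Other indices.** The conjecture is known for $k\le100$ (Chen and Liu), for $k\le10000$ when the group is almost simple (Tan, Liu and Chen), and for $\lambda=2$ with $k\mid v$ (Wang, Huang, Zhang and Liu). See [13] for references.

Our main result completes the classification of block-transitive Steiner systems for all $t\ge4$.

**Theorem 1.** *A non-trivial Steiner system $S(t,k,v)$ with $t\ge4$ has a block-transitive automorphism group if and only if it is one of the Witt designs*
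$$S(4,5,11),\qquad S(5,6,12),\qquad S(4,7,23),\qquad S(5,8,24).$$

The Mathieu groups act block-transitively on these designs, and the cases $t\ge6$ are covered by [2, 7, 9, 13]. What is new is the classification for $t=4$ and $t=5$.

The next two results concern the conjecture itself, with no hypothesis on $k$ or $\lambda$.

**Theorem 2.** *There is an effectively computable absolute constant $C$ such that every non-trivial block-transitive $6$-$(v,k,\lambda)$ design has $v\le C\lambda^8$. In particular, there are at most finitely many for each $\lambda$.*

**Theorem 3.** *The number of $v\le N$ for which a non-trivial block-transitive $6$-design on $v$ points exists is $O(N^{0.99})$.*

Group theory alone leaves about $N/\log N$ values of $v$, essentially $v=q+1$ with $q$ a prime power. Theorem 3 therefore proves the conjecture for almost all $q$, simultaneously for all $k$ and $\lambda$. We do not prove the full conjecture.

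**Quoted results.** Besides Fisher's inequality and standard facts about the groups involved, we use the following.

1. A block-transitive group of a non-trivial $t$-design is $\lfloor t/2\rfloor$-homogeneous on points [2].
2. The finite $2$-homogeneous and $3$-homogeneous groups are known (see [5, 7, 10]). We recall the lists where needed.
3. A non-trivial flag-transitive Steiner system with $t=4$ or $5$ is a Witt design [5, 6]. The Witt designs are determined by their parameters [14].
4. A block-transitive group of affine type of a non-trivial Steiner system with $t=4$ or $5$ must lie in $A\Gamma L(1,q)$ [8].
5. A non-trivial $6$-design has at least $\binom v3$ blocks [11].
6. An absolutely irreducible plane curve of degree $d\ge2$ has $O_{d,\epsilon}(Y^{1/d+\epsilon})$ integer points in any square of side $Y\ge1$, uniformly in its coefficients [1].

We write $(x)_j=x(x-1)\cdots(x-j+1)$. The number of blocks is $b$, and $\lambda_j=b(k)_j/(v)_j$ is the number of blocks through $j\le t$ given points.

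## 2. Preliminaries

In Sections 2–5, $G$ is block-transitive on a non-trivial $S(t,k,v)$ with $t\in\{4,5\}$. Thus $G$ is $2$-homogeneous, and is affine or almost simple. A case is finished once we obtain a contradiction, flag-transitivity, or the parameters of a Witt design.

Put $h=k-t+1$ and $m=\lambda_{t-1}$. Fisher's inequality for the derived $2$-design gives
$$v=mh+t-1,\qquad m>h\ge2,\qquad k<\sqrt v+t-1. \tag{1}$$
We use three elementary facts.

**(A)** The number $b=(v)_t/(k)_t$ divides $|G|$. So each prime divisor of $(v)_t$ divides $|G|$ or is at most $k$.

**(B)** If $\Omega$ is a $G$-invariant set of $j$-tuples of distinct points, with $j\le t$, then every block contains exactly $|\Omega|(k)_j/(v)_j$ of them.

**(C)** If $B$ is a block, $g\in G$ and $|B\cap gB|\ge t$, then $g\in G_B$. In particular, an element preserving a $t$-set fixes the block through it.

**Lemma 4.** *Let $K\le G_B$. Suppose that $R\le G$ normalises $K$ and acts regularly on a set $Y$ of points that meets $B$. Let $F\subseteq B$ be $R$-invariant, with $|F\cup Ky|\ge t$ for all $y\in Y$. Then $R_B$ acts regularly on $B\cap Y$.*

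*Proof.* Let $y,y'\in B\cap Y$, and let $g\in R$ map $y$ to $y'$. Then $F\cup Ky'=g(F\cup Ky)\subseteq B\cap gB$. Apply (C). ∎

Put $P(h)=(h+1)(h+2)(h+3)(h+4)$.

**Lemma 5.** *Let $i\in\{0,1,2\}$ and $C_i(h)=P(h)/(h+4-i)$, so that $C_i(0)=6,8,12$ respectively. If $n(mh+1)=C_i(h)$ in integers with $m>h\ge2$, then $n\le C_i(0)$ or $mh+1\le21$.*

*Proof.* We have $n\equiv C_i(0)\pmod h$. If $n>C_i(0)$, then
$$h^2+h+1\le mh+1\le C_i(h)/(h+C_i(0)).$$
This forces $i=0$ and $h\le4$, or $i=1$ and $h=2$. The right side is then at most $21$. ∎

## 3. Affine groups

We may assume $G\le A\Gamma L(1,q)$, with $v=q=p^e$. Then $G$ contains the translations, and $b\le eq(q-1)$.

**Case $t=5$.** Since $m\ge k-3$, the bound on $b$ gives
$$(q-2)(q-3)\le e(k)_3<e(\sqrt q+3)^3.$$
Together with (1), this leaves
$$q=13,16,17,19,23,25,27,32,64,81,128.$$
These violate (A) at the primes $11,13,13,17,19,23,23,29,61,79,31$ respectively.

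**Case $t=4$, $q$ even.** There are $(v)_3$ quadruples of distinct points with sum zero. By (B), a block $B$ contains $(k)_4/(v-3)=(k)_3/m$ of them. One such quadruple shows, by (C), that three non-trivial translations fix $B$. These translations give $3k(k-2)$ quadruples $(x,x+u,y,y+u)$ in $B$. Hence $3m\le k-1$, contradicting $m\ge k-2$.

**Case $t=4$, $q$ odd.** Apply (B) to the $v(v-1)$ triples $(x-u,x,x+u)$. It shows that
$$n=(k)_3/(q-2)=C_0(h)/(mh+1)$$
is an integer. The bound on $b$ says that $m\le en$.

By Lemma 5, $q\le23$ or $n\le6$. In the latter case $h^2+6h+11\le6m\le36e$, so $q\le3+6e(6\sqrt e-3)$. Thus $q\le23$ or $q\in\{25,27,49,81,125,243\}$.

The conditions $q-2\mid(k)_3$ and (1) now leave only $(q,k)=(17,5)$ and $(23,7)$. The first has $m=7>4=en$. The second has Witt parameters.

## 4. The projective line

Let $G$ have socle $L=PSL(2,q)$, where $q=p^e$ and $X=\mathbb F_q\cup\{\infty\}$.

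### 4.1. The case $t=4$

The three double transpositions of any $4$-set are induced by a four-group in $PGL(2,q)$. At least one is therefore induced by an element of $L$. By (C), each $4$-subset of a block $B$ meets each $G_B$-orbit in an even number of points.

Since $k\ge5$, every non-empty proper subset of $B$ meets some $4$-subset of $B$ in an odd number of points. Hence $G$ is flag-transitive.

### 4.2. The case $t=5$, $q$ even

Let $K$ be a group of four translations, and let $B$ be the block through $\infty$ and a $K$-orbit of length four. By Lemma 4, $B\setminus\{\infty\}$ is a coset of an additive subgroup of order $k-1=2^j\ge8$. If $G$ is not flag-transitive, then $G_B$ fixes $\infty$, and $L_B$ has exactly $k-2$ involutions.

Let $\Omega$ consist of the tuples $(x,y,\sigma y,z,\sigma z)$ of distinct points, where $\sigma\in L$ is an involution fixing $x$. The last four entries are arbitrary and determine $\sigma$ and $x$, so $|\Omega|=(v)_4$. By (B) and (C),
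$$(k)_5/(v-4)=(k-2)(k-1)(k-3).$$
This gives $q=(k-1)(k-3)=2^j(2^j-2)$, which is not a power of $2$.

### 4.3. The case $t=5$, $q$ odd, with an involution fixing two points

Let $\sigma_{xy}$ be the unique involution of $PGL(2,q)$ fixing $x$ and $y$. Suppose that $G$ contains one of these, and hence all of them. Define $\Omega$ as in §4.2, using these involutions. Now $|\Omega|=(v)_3(v-4)$, so a block $B$ contains $(k)_5/(v-3)$ tuples of $\Omega$. By (C), each comes from an involution in $G_B$.

*Suppose $k$ is odd.* Each $\sigma_{xy}\in G_B$ fixes exactly one point of $B$ and contributes $(k-1)(k-3)$ tuples. Hence $v-3=mh+1$ divides $k(k-2)h$, and so divides $(h+2)(h+4)$. Since $h\ge3$, the latter quotient is odd and less than $3$. It therefore equals $1$, which gives $h=7$ and $m=14$. But then $\lambda_3=99\cdot14/8$ is not an integer.

*Suppose $k$ is even.* Each $\sigma_{xy}$ that fixes a block fixes $0$ or $2$ of its points. Call $\{x,y\}\subset B$ *good* if $\sigma_{xy}\in G_B$. Good pairs exist, by the count above.

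Let $\{x,y\}$ be good, let $u\in B\setminus\{x,y\}$, and put $u'=\sigma_{xy}u$. We claim that $\{u,u'\}$ is good. The involution $\tau=\sigma_{uu'}$ interchanges $x$ and $y$. Choose $w\in B\setminus\{x,y,u,u'\}$. The block through $u,x,y,w,\tau w$ is fixed by $\tau$, so it contains $u'$. It thus shares five points with $B$, and equals $B$. This proves the claim.

Choose coordinates in which a given good pair is $\{0,\infty\}$, and put $B'=B\setminus\{0,\infty\}$. Then $G_B$ contains $z\mapsto u^2/z$ for every $u\in B'$. So the group
$$A=\{\alpha\in\mathbb F_q^*:(z\mapsto\alpha z)\in G_B\}$$
contains $(u/w)^2$ for all $u,w\in B'$. It follows that $B'$ consists of one or two cosets of $A$.

Thus the points of $B'$ lie in $G_B$-orbits of length at least $k/2-1$, while $0$ and $\infty$ lie in a common orbit of length $2$, $k/2+1$ or $k$. By the claim, every point of $B$ lies in some good pair and outside some other good pair. If $k\ge8$, every orbit on $B$ therefore has length greater than $k/2$, and $G$ is flag-transitive.

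If $k=6$, each good pair contributes $16$ tuples, so $v-3\mid45$. Then $v=12$, $18$ or $48$. The first has Witt parameters. The other two violate (A) at the primes $7$ and $11$.

### 4.4. The remaining case

Now $t=5$, $q\equiv3\pmod4$, and $G\cap PGL(2,q)=L$. Since $e$ is odd, $G=L\langle\psi\rangle$ for a field automorphism $\psi$.

Let $a$ be the number of $L$-orbits on blocks. They are permuted cyclically by $\psi$. If $\psi^j$ fixes five points, then it fixes a block, and so $a\mid j$.

Suppose $a>1$. Then $\psi$ has fixed field $\mathbb F_3$. For each prime $r\mid e$, the element $\psi^r$ fixes $3^r+1$ points, so $a\mid r$. Also, $\psi$ permutes the $m$ blocks through its four fixed points, so these are equally distributed among the $L$-orbits. Hence in all cases
$$a\mid m,\quad\text{and either }a=1,\text{ or }p=3\text{ and }e\text{ is a power of the prime }a. \tag{2}$$

Put $H=L_B$, $N=2|H|$ and $n=Nm/a$. Then $n$ is an even integer, and $b=a(v)_3/N$ gives
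$$n(mh+1)=P(h),\qquad\text{that is,}\qquad n(q-2)=(k)_4. \tag{3}$$
By (1) and (3), the values $q=11,23$ give Witt parameters, while $q=7,19,27,31,243$ are impossible. We assume from now on that
$$q\ge43,\qquad q\ne243, \tag{4}$$
and derive a contradiction.

**Step 1. None of $k$, $k-1$, $k-2$ divides $|H|$.**

Suppose that $k-i$ divides $|H|$. Then $n'=n/(k-i)$ is an integer with $n'\ge2m/a$ and $n'(mh+1)=C_i(h)$. By Lemma 5 and (4), $n'\le12$. So $q-3<m^2\le36a^2$. If $a=1$, this gives $q<39$. If $a>1$, it gives $3^e-3<36e^2$, so $e\le5$. Both contradict (4).

**Step 2. $|H|$ divides $12$, and $q\not\equiv1\pmod3$.**

Involutions of $L$ fix no points. Hence $L$ has the following subgroups:

* a dihedral group $R_0$ of order $q+1$, regular on $X$;
* the translation group $R_1$, regular on $X\setminus\{\infty\}$;
* a dihedral group $R_2$ of order $q-1$, regular on $X\setminus\{0,\infty\}$.

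Let $T_0$ and $T_2$ be the cyclic subgroups of index two in $R_0$ and $R_2$, and put $T_1=R_1$. Every subgroup of $T_i$ is normal in $R_i$. Lemma 4 with $F=\emptyset$, together with Step 1, shows that $|L_B\cap T_i|\le4$ for every block $B$. Each Sylow subgroup of $L$ of odd order is conjugate into some $T_i$. So the odd part of $|H|$ divides $3$.

Suppose that $8$ divides $|H|$. Since $R_0$ contains a Sylow $2$-subgroup of $L$, we may assume that $H\cap R_0$ has order $8$ and that $K=H\cap T_0$ has order $4$. The two $T_0$-orbits are interchanged by the elements of $R_0\setminus T_0$, all of which are involutions. In particular, $B$ meets both orbits. If $x,y\in B$ lie in different orbits, the involution of $R_0$ taking $x$ to $y$ preserves the $8$-set $Kx\cup Ky$, and so lies in $H$. Thus $H$ is transitive on $B$, contradicting Step 1.

Finally, suppose that $3\mid q-1$. Take $K\le T_2$ of order $3$, $F=\{0,\infty\}$, and the block through $F$ and a $K$-orbit of length three. Lemma 4 shows that $k-2$ divides $|H|$, again contradicting Step 1.

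**Step 3. A bounded parameter.**

By Step 2, $c=24a/N$ is an integer with $1\le c\le12a$, and $24m=cn$. By (3), we can write
$$n=hs+24$$
for an integer $s>-12$. Put $f(h)=h^3+10h^2+35h+50$, so that $P(h)=hf(h)+24$. Then (3) becomes
$$nm+s=f(h),\qquad\text{equivalently}\qquad c(hs+24)^2=24\bigl(f(h)-s\bigr). \tag{5}$$
Since $n$ and $f(h)$ are even, so is $s$. Modulo $h$ we have $nm\equiv24m=cn\equiv24c$. Therefore
$$h\mid\Delta,\qquad\text{where }\Delta=24c+s-50. \tag{6}$$

We have $\Delta\ne0$. Otherwise $(c,s)=(2,2)$ or $(1,26)$. The first gives $12m=2h+24$, contradicting (1). The second turns (5) into $6h^2-109h-102=0$, which has no integer root.

Next, $s\le22$. Suppose instead that $s\ge24$. Then
$$24(h+1)^2\le nm\le f(h)-24=(h+1)(h^2+9h+26),$$
so $h\ge15$. Since $\Delta\ge-2$ and $\Delta\ne0$, (6) gives $h\le\Delta$. By (5),
$$cs^2<24f(h)/h^2<24(h+13)\le24(24c+s-37).$$
Thus $s^2-576\le c(s^2-576)<24(s-37)$. This says $s^2-24s+312<0$, which is impossible.

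It follows that $h\le|\Delta|\le\max(24c-28,36)$ and $m=cn/24<c(h+1)$. Since $q=mh+3$, we obtain
$$k\le288a,\qquad q<10^6a^3. \tag{7}$$

**Step 4. Characteristic $3$.**

By (2), (4) and (7), $e\in\{7,9,11,13,17,19\}$. By (3), every prime factor of $q-2$ divides one of $k,k-1,k-2,k-3$. We have the following prime factorisations.

| $e$ | $3^e-2$ |
|---|---|
| 7 | $5\cdot19\cdot23$ |
| 9 | $19681$ |
| 11 | $5\cdot71\cdot499$ |
| 13 | $197\cdot8093$ |
| 17 | $29\cdot47\cdot94747$ |

For $e=7$ we have $k\le50$, and no positive multiples of $19$ and $23$ in this range are within $3$ of each other. In each of the other four rows, the largest prime exceeds $\sqrt v+4$, contradicting (1).

For $e=19$, (7) gives $k\le5472$. The primes $13$, $37$ and $757$ divide $q-3$. They therefore divide $(k)_5$, because $N(q-2)(q-3)=a(k)_5$. For $j=1,\dots,7$, the residues of $757j$ modulo $37$ are $17,34,14,31,11,28,8$. So only $1514$ is within $4$ of a multiple of $37$. It is not within $4$ of a multiple of $13$.

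**Step 5. Characteristic greater than $3$.**

Here $a=1$ and $q\equiv2\pmod3$. If $s\le0$, then $n\le24$ and $m\le12$, so $f(h)\le288$. This gives $h\le3$ and $q\le39$, contradicting (4). Hence $2\le s\le22$. Also $N\ne24$, since $Nm=n<24(h+1)$.

Since $mh\equiv-1\pmod3$ and $hs\equiv Nm\pmod3$, we have $s\equiv-N\pmod3$. Both $s$ and $N$ are even, so $s\equiv-N\pmod6$. This leaves eighteen pairs $(N,s)$. For each of them, (5) reads
$$h^3+\Bigl(10-\frac{s^2}N\Bigr)h^2+\Bigl(35-\frac{48s}N\Bigr)h-\Bigl(\frac{576}N+s-50\Bigr)=0.$$
By Descartes' rule of signs, each cubic has exactly one positive root. Evaluating at consecutive integers locates it in the following open intervals.

| $N$ | $s$ | positive root, respectively |
|---|---|---|
| 2 | 4, 10, 16, 22 | (8,9), (44,45), (120,121), (234,235) |
| 4 | 2, 8, 14, 20 | (2,3), (11,12), (42,43), (92,93) |
| 6 | 6, 12, 18 | (3,4), (17,18), (46,47) |
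| 8 | 4, 10, 16, 22 | (1,2), (6,7), (24,25), (52,53) |
| 12 | 6, 12, 18 | (0,1), exactly 5, (18,19) |

The single integer root gives $h=5$, $m=7$ and $q=38$, which is not a prime power. This completes the case of $PSL(2,q)$.

## 5. The other almost simple groups

The remaining possibilities for the socle $L$ are:

* $A_v$, or $PSL(n,q)$ with $n\ge3$, in the natural action;
* $Sz(q)$ with $q\ge8$ and $v=q^2+1$;
* ${}^2G_2(q)$ with $q\ge27$, or $PSU(3,q)$ with $q\ge3$, and $v=q^3+1$;
* $Sp(2d,2)$ with $d\ge3$ and $v=2^{2d-1}\pm2^{d-1}$;
* $PSL(2,11)$, $M_{11}$ or $M_{12}$, with $v\in\{11,12\}$;
* $A_7$, $M_{22}$, $M_{23}$, $M_{24}$, $PSL(2,8)$, $HS$, $Co_3$, of degrees $15,22,23,24,28,176,276$.

### 5.1. Alternating groups and small cases

The group $A_v$ preserves only trivial designs. For $v=11,12$, condition (1) forces Witt parameters. In $M_{23}$ and $M_{24}$, the pointwise stabiliser of $t$ points has orbits of lengths $3$ and $16$, or a single orbit of length $20$, on the remaining points. So (C) and (1) again force Witt parameters.

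The following cases violate (A). Each listed prime divides $(v-2)(v-3)$, exceeds $\sqrt v+4$, and does not divide $|\mathrm{Aut}\,L|$.

| $L$ | $v$ | primes, respectively |
|---|---|---|
| $A_7,M_{22},PSL(2,8),HS,Co_3$ | 15, 22, 28, 176, 276 | 13, 19, 13, 173, 137 |
| $PSU(3,q)$, $q=3,4,5,7,8,11,23$ | 28, 65, 126, 344, 513, 1332, 12168 | 13, 31, 41, 31, 73, 443, 811 |
| $Sp(2d,2)$, $3\le d\le6$ | 28, 36, 120, 136, 496, 528, 2016, 2080 | 13, 17, 59, 67, 29, 263, 61, 67 |

### 5.2. Linear groups

Let $L=PSL(n,q)$ with $n\ge3$. The elations with a given axis are transitive on the points off that hyperplane, and there are more than $v/2>k-t$ such points. So a block with $t$ points in a hyperplane lies in that hyperplane.

Thus each block lies in the span of any $t$ of its points. By block-transitivity, all $t$-sets span subspaces of the same dimension. This is false unless $n=3$ and $q+1<t$, and those cases violate (1).

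### 5.3. Suzuki and Ree groups

Here $|L|=v(v-1)(q-1)$. The group $G$ is generated by $L$ and a field automorphism, which fixes at least five points. By (C), $L$ is itself block-transitive.

Let $R$ be a Sylow subgroup in the defining characteristic. It fixes a point $\infty$ and is regular on the other points. Its centre is elementary abelian of order $q$.

For $Sz(q)$, take $K\le Z(R)$ of order $4$, with $F=\emptyset$ if $t=4$ and $F=\{\infty\}$ if $t=5$. For ${}^2G_2(q)$ with $t=4$, take $K\le Z(R)$ of order $3$ and $F=\{\infty\}$. Let $B$ be the block through $F\cup Ky$, where $y\ne\infty$. Lemma 4 gives $|B\setminus\{\infty\}|=|R_B|$, so $|L_B|\ge k-1$. Since $b\ge(v)_4/(k)_4$, we obtain
$$k(k-2)(k-3)\ge(v-2)(v-3)/(q-1). \tag{8}$$

For $Sz(q)$, the number $|R_B|$ is a power of $2$ smaller than $q+5$. Hence $k\le q+1$. This contradicts (8), whose right side is $(q+1)(q^2-2)$.

For ${}^2G_2(q)$ with $t=4$, (8) gives $k^3>q^5$. With $t=5$, the bound $b\le|L|$ gives $k^5>q^8$. Both contradict $k<q^{3/2}+5$ when $q\ge27$.

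### 5.4. Unitary groups

We may assume $q\ge9$ and $q\ne11,23$. Let $\ell$ be the set of $q+1$ isotropic points in $w^\perp$, where $w$ is a non-isotropic vector. The points of $X\setminus\ell$ are the $\langle u+w\rangle$ with $u\in w^\perp$ and $(u,u)=-(w,w)$.

The group $R=SU(w^\perp)$ is regular on these points and induces $PSL(2,q)$ on $\ell$. It centralises the image $K$ in $L$ of
$$\{\mathrm{diag}(\alpha,\alpha,\alpha^{-2}):\alpha^{q+1}=1\}.$$
The group $K$ fixes $\ell$ pointwise, is semiregular off $\ell$, and has order $(q+1)/\gcd(3,q+1)\ge5$.

Consider the blocks meeting $\ell$ in at least $t$ points. All are fixed by $K$. None lies in $\ell$, since otherwise every $t$-set would be collinear. Two of them that share a point off $\ell$ share a $K$-orbit, and so coincide. Hence $R$ permutes these blocks transitively.

Their traces on $\ell$ therefore form an $S(t,k',q+1)$, possibly trivial, on which $PSL(2,q)$ is block-transitive. There are three possibilities.

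* If $k'=q+1$, the corresponding block is $R$-invariant, and so equals $X$.
* If $k'=t$, then $\binom{q+1}t$ divides $q^3-q$. So $q-2\mid24$ or $(q-2)(q-3)\mid120$, which forces $q\le8$.
* Otherwise Section 4 applies, and gives $q=11$ or $23$.

Each is a contradiction.

### 5.5. Symplectic groups

We may assume $d\ge7$. Let $Q$ be a non-degenerate quadratic form of the appropriate type on $V=\mathbb F_2^{2d}$, with polar form $\langle\ ,\ \rangle$. Identify $X$ with $\{x:Q(x)=0\}$, where $x$ represents the form $Q+\langle x,\cdot\rangle$. Then $G$ acts by affine maps. The transvection with vector $u$ sends $x\in X$ to $x+u$ if $Q(x+u)=0$, and fixes $x$ otherwise.

The set of zero-sum quadruples of distinct points of $X$ is non-empty and has size at most $(v)_3$. Each block contains at least $24$ of them. So (B) gives $\binom k4\ge v-3$, and hence $k>16$.

Take an affinely independent $t$-set $S$, its block $B$, and a point $y\in B$ outside the affine span of $S$. The equations
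$$\langle z,y+s\rangle=1+Q(y+s)\qquad(s\in S)$$
define an affine subspace $A$ of codimension $t$. For $z\in A\cap X$, the transvection with vector $y+z$ fixes $S$ pointwise and sends $y$ to $z$. Thus $A\cap X\subseteq B$.

The Fourier coefficients of $(-1)^Q$ all have absolute value $2^d$, so $|\sum_{z\in A}(-1)^{Q(z)}|\le2^d$. Consequently
$$k\ge|A\cap X|\ge2^{2d-6}-2^{d-1}>2^d.$$
This contradicts (1), and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

All implied constants in this section are absolute and effective. For $v>32$, a $3$-homogeneous group not containing $A_v$ is $AGL(d,2)$, or lies between $PSL(2,q)$ and $P\Gamma L(2,q)$.

**The affine case.** Let $E$ be a $3$-dimensional subspace, and let $S\subset E$ be a $6$-set. No block lies in $E$, because every block contains five affinely independent points. The pointwise stabiliser of $E$ is transitive on its complement. Hence the $\lambda$ blocks through $S$ cover that complement, and $\lambda k\ge v-8$. Fisher's inequality for the derived $2$-design gives $(k-4)(k-5)\le\lambda(v-5)$. Together these give $v\ll\lambda^3$.

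**The projective case.** We use an expansion in the spirit of Runge's method [12]. Let $v=p^e+1$. The number $\nu=e(v)_3/b$ is an integer, and $\nu\le6e$ because $b\ge\binom v3$. Put
$$x=v-5,\qquad h=k-5,\qquad D=\nu\lambda,\qquad M=\nu\lambda_5,$$
and let $W(h)=(h+1)\cdots(h+5)=120+274h+\cdots$. The design equations give
$$Mh=Dx,\qquad M(x+1)(x+2)=eW(h). \tag{9}$$
In particular,
$$x\asymp(e/D)^{1/3}h^2,\qquad M\asymp D^{2/3}e^{1/3}h. \tag{10}$$

Let $g=\gcd(h,x)$. Since $h\mid\lambda x$, we have $g\ge h/\lambda$. By (9),
$$2M\equiv120e\pmod g,\qquad 2M+3Mx\equiv120e+274eh\pmod{g^2}.$$
Hence $4M+360ex\equiv240e+548eh\pmod{g^2}$. Multiply by $D$, and use $Dx=Mh$ and the first congruence again. We find that $g^2$ divides
$$Z=4DM+21600e^2h-240eD-548eDh.$$

*Suppose $Z\ne0$.* By (10) and $D\le6e\lambda$,
$$h^2/\lambda^2\le|Z|\ll e^2\lambda^{5/3}h.$$
So $h\ll e^2\lambda^{11/3}$. Since $D\ge\lambda$, (10) gives $v\ll e^{13/3}\lambda^7$.

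*Suppose $Z=0$.* Then $M\ll eh$, so $D\ll e$ by (10). Put
$$\gamma=e/D,\qquad \beta=137\gamma-5400\gamma^2,\qquad y(T)=60\gamma T+\beta T^2.$$
The equation $Z=0$ says that $x=y(h)$. Hence $h$ is a root of
$$\Phi(T)=y(T)\bigl(y(T)+1\bigr)\bigl(y(T)+2\bigr)-\gamma TW(T).$$

The polynomial $\Phi$ is not zero. Otherwise $y$ would be a quadratic taking each of the values $0,-1,-2$ at two of the points $0,-1,\dots,-5$. The three pairs would have equal sums, so $y=\beta T(T+5)$. But $\{-4\beta,-6\beta\}\ne\{-1,-2\}$.

Now $D^6\Phi$ has integer coefficients of size $O(e^6)$, and $h$ divides its lowest non-zero coefficient. So $h\ll e^6$, and (10) gives $v\ll e^{13}$.

Since $e\le\log_2v$, both cases give $v\ll\lambda^7(\log v)^{13}$. Hence $v\ll\lambda^8$. ∎

## 7. Proof of Theorem 3

The affine groups, and the projective groups over non-prime fields, account for $O(N^{1/2})$ values of $v\le N$. In the remaining case $G\le PGL(2,q)$, so $b\mid(v)_3$. The integrality of $\lambda_4,\lambda_5,\lambda_6$ then gives
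$$v-j\mid(k)_{j+1}\quad(j=3,4,5),\qquad 7\le k\le v-7. \tag{11}$$
By dyadic summation, it suffices to show that (11) is soluble for only $O(N^{0.99})$ values of $v$ with $N\le v-5\le2N$.

We cover the solutions by algebraic curves, in the spirit of the determinant method of Bombieri and Pila [1] and Heath-Brown [4]. The idea of treating divisibility conditions as integrality on a blown-up plane appears in Corvaja and Zannier [3].

**Types.** Let $\Sigma$ consist of the fifteen points $(i,j)$ with $j\in\{3,4,5\}$ and $0\le i\le j$. They lie in three rows, of sizes $4$, $5$ and $6$. For a solution $(k,v)$ and $P=(i,j)\in\Sigma$, put
$$g_P=\gcd(k-i,v-j).$$
Any two of these fifteen numbers have greatest common divisor at most $5$. By (11), $v-j$ divides the product of the $g_P$ in row $j$.

Let $\gamma_P$ be $\log g_P/\log N$, rounded down to a multiple of $10^{-6}$. There are $O(1)$ possible vectors $(\gamma_P)$, so we fix one and count only solutions of this type. Each row sum is at least $1-6\cdot10^{-6}$. By Cauchy–Schwarz,
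$$S:=\sum_P\gamma_P^2\ge(1-6\cdot10^{-6})^2\left(\tfrac14+\tfrac15+\tfrac16\right)>0.616.$$

* **Case I.** If $S>0.71$, scale the vector down so that $S=0.71$, and put $\eta=0.653$.
* **Case II.** Otherwise leave the vector unchanged, and put $\eta=0.865$.

In both cases $g_P\ge N^{\gamma_P}$. Also, with $\sigma=1-S$,
$$\eta>9\sigma/4. \tag{12}$$

**Lemma 6.** *Let $N$ be large and $\alpha\in[0,1]$. There is a non-zero integer polynomial $F(k,v)$, of bounded degree and with coefficients of size $N^{O(1)}$, that vanishes at every solution of the given type with $|k/v-\alpha|\le N^{-\eta}$.*

*Proof.* Let $n$ be a large integer, independent of $N$ and $\alpha$. Let $\Lambda$ be the lattice of integer polynomials of degree at most $n$ that have multiplicity at least $\lceil\gamma_Pn\rceil$ at each $P\in\Sigma$. Its rank $\rho$ is at least $\sigma n^2/2-O(n)$.

At a solution, the value of any $F\in\Lambda$ is divisible by each $g_P^{\lceil\gamma_Pn\rceil}$. It is therefore zero or of absolute value $\gg_n N^{Sn}$.

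Write
$$F=\sum_{r,u\ge0,\ r+u\le n}F_{r,u}\,(k-\alpha v)^rv^{n-r-u}.$$
In the region considered, the monomial indexed by $(r,u)$ is $O_n(N^{n-\eta r-u})$. It thus suffices to find a non-zero $F\in\Lambda$ with
$$|F_{r,u}|\le N^{-\sigma n+\eta r+u-1}\quad\text{for all }r,u, \tag{13}$$
since its values in the region are then $O_n(N^{Sn-1})$.

Put $\beta=\sigma n/2$. There are $\gg_n N^{\beta\rho}$ elements of $\Lambda$ with all $F_{r,u}=O_n(N^\beta)$. Their coefficient vectors are covered by $O_n(N^E)$ boxes with the side lengths in (13), where
$$E=\sum_{r,u\ge0}\max(0,\ \beta+\sigma n+1-\eta r-u)=\frac{9\sigma^3n^3}{16\eta}+O(n^2).$$
On the other hand, $\beta\rho\ge\sigma^2n^3/4-O(n^2)$. By (12), we can fix $n$ so that $E<\beta\rho$. For large $N$, two elements then lie in the same box, and their difference satisfies (13). ∎

**Sectors.** Put $R=N^{\eta/2}$. By Dirichlet's theorem, each ratio $k/v$ is within $1/(cR)$ of a reduced fraction $a/c$ with $1\le c\le R$. Divide these intervals into pieces of length at most $R^{-2}$. This gives $O(R)$ sectors for each $c$, and $O(N^\eta)$ sectors in all. Lemma 6 applies to each of them.

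Choose integers $a',c'$ with $ac'-a'c=1$ and $0\le c'\le c$. On a sector attached to $a/c$, the unimodular coordinates
$$y=ck-av,\qquad x=c'k-a'v=(c'y+v)/c$$
are both $O(N/c)$.

Factor the polynomial of each sector over $\mathbb Z$. It has boundedly many irreducible factors $C$, each with coefficients of size $N^{O(1)}$. A factor that is not absolutely irreducible has $O(1)$ rational zeros, by Bézout's theorem, and can be ignored.

If a solution lies on $C=0$, then $g_P\mid C(P)$ for every $P\in\Sigma$. By the divisor bound,
$$g_P\text{ has }O(N^\epsilon)\text{ possible values whenever }C(P)\ne0. \tag{14}$$

**Lines.** A line through points $(i,3)$ and $(i',4)$ of $\Sigma$ has equation $k=i+r(v-3)$ with $r\in\mathbb Z$. It has no point with $7\le k\le v-7$. So any line containing a solution misses an entire row $j$ of $\Sigma$. Since $v-j$ divides the product of the $g_P$ in that row, (14) leaves $O(N^\epsilon)$ values of $v$. All the lines together contribute $O(N^{\eta+\epsilon})$ values.

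**Curves of degree $d\ge2$.** Suppose that
$$\sum_{P:\,C(P)\ne0}\gamma_P\ge\omega.$$
Fix the numbers $g_P$ with $C(P)\ne0$. By (14), there are $O(N^\epsilon)$ choices. The pair $(k,v)$ then lies in a single residue class modulo their least common multiple, which is $\gg N^\omega$.

Rescale this class, in the coordinates $(x,y)$, and apply the Bombieri–Pila bound. The curve contains
$$\ll N^\epsilon\,(1+N^{1-\omega}/c)^{1/d}$$
solutions in its sector. Summing over sectors, the curves with given $d$ and $\omega$ contribute
$$\ll N^\epsilon R\sum_{c\le R}(1+N^{1-\omega}/c)^{1/d}\ll N^{\theta+\epsilon},\qquad\text{where }\ \theta=\eta+\frac{\max(0,\,1-\eta/2-\omega)}d.$$

In Case I, take $\omega=0$. Then $\theta\le0.653+0.6735/2=0.98975$.

In Case II, a curve of degree $d$ contains at most $d$ points of each row. By Cauchy–Schwarz, the sum of $\gamma_P$ over the points of $\Sigma$ on the curve is at most $\sqrt{3d\cdot0.71}$. The sum over all of $\Sigma$ is at least $3-18\cdot10^{-6}$. We may therefore use the following values.

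| $d$ | $\omega$ | upper bound for $\theta$ |
|---|---|---|
| 2 or 3 | 0.47 | 0.914 |
| 4 | 0.08 | 0.987 |
| at least 5 | 0 | 0.979 |

Every exponent is less than $0.99$. Taking $\epsilon$ small proves Theorem 3. ∎
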